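\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\veps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Entropy, global ordering and shocks\\ among self-propelled agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that models of noisy self-propelled agents possess an entropy when the flow is invariant in one direction and the agents drift along that direction. We first study a kinetic Cucker-Smale model in which self-propulsion responds to the local mean square speed. Its phase transition is sharp and global: solutions of arbitrary size converge to rest at or above the critical noise, and to the set of uniform flocks below it. This holds for every domain size, every pair of relaxation rates and every interaction range, including zero. We then consider planar waves of the non-conservative `Self-Organized Hydrodynamics (SOH)' model with unequal convection speeds, at moderate Mach number. For large data, we construct global entropy solutions by vanishing diffusion and prove that they converge to a uniform flock.
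\end{abstract}

\noindent\textbf{Key words:} Flocking, phase transition, H-theorem, Cucker-Smale model, self-organized hydrodynamics, compensated compactness.

\medskip\noindent\textbf{AMS subject classification:} 35Q84, 35L60, 35B40, 82C26, 92D50.

\section{Introduction}

Since the works of Vicsek et al.\ \cite{Vi} and of Toner and Tu \cite{TT}, the basic question about self-propelled agents has been whether local alignment produces collective motion in spite of noise. Barbaro and Degond \cite{BD} studied it for a noisy Cucker-Smale model \cite{CS} with self-propulsion. Formal asymptotics led them to an Euler system with a critical temperature $T_c$. Under strong propulsion, this system becomes diffusive above $T_c$. Below $T_c$, it becomes the SOH model of Degond and Motsch \cite{DM}.

For spatially homogeneous solutions, the transition is well understood, because there is a free energy \cite{BCCD,DFL,Li}. Transport destroys its monotonicity. For inhomogeneous solutions, the results known to us are perturbative: see \cite{BF,GH,MSW} for kinetic models and \cite{CKL} for the Toner-Tu equations. Relaxation from large data is known when there is no self-propulsion \cite{Sh}, and hence no transition. The difficulty is real. Simulations show travelling bands, and ordered states that a finite droplet can destroy \cite{Du,Gr}.

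The theory of the SOH model is also local. Smooth solutions exist for a short time \cite{DLMP}, and on that time they are limits of kinetic solutions \cite{JXZ}. Afterwards shocks appear. As the system is not conservative, they have been explored mainly by numerical means \cite{MN}. We know of no global existence result for large data.

This work has two objectives, which rest on the same observation. If nothing depends on $x_d$, the pressure does not act on the velocity component $u_d$. The logarithm of $u_d$ then records the work of the self-propulsion, and can be used to complete the energy into a Lyapunov functional.

The first objective is a global phase transition at the kinetic level (Theorem \ref{thm:main}). Below $T_c$, solutions converge to the set of uniform flocks, however far from equilibrium they start. No limit is taken in the parameters, and the polarization has a lower bound which depends neither on time nor on the size of the domain. It follows that no band, vortex or other persistent pattern moving orthogonally to the invariant direction is stable.

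The second objective is a global theory for planar waves of the SOH model with different convection speeds, the class singled out in \cite{BD} (Theorem \ref{thm:soh}). We define entropy solutions by mass conservation and two explicit inequalities. We obtain them as strong limits of a rotation-invariant diffusive model, and show that they converge to a uniform flock. The proof uses compensated compactness in an unbounded state space in which genuine nonlinearity fails.

The scope of these results is limited in the following ways. In the ordered phase, we assume one invariant direction and a positive mean velocity along it. (A similar half-space condition appears, without noise, in \cite{LRS}.) The kinetic model has the same formal Euler limit and the same $T_c$ as that of \cite{BD}, but its propulsion uses an averaged speed, and its local averages are symmetrized. We do not treat the original cubic force. Finally, we do not derive the SOH solutions from a kinetic model, and we do not claim that they are unique.

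Section \ref{sec:set} presents the kinetic model and Section \ref{sec:H} its H-theorem. The phase transition is proved in Section \ref{sec:phase}, and the SOH model is studied in Section \ref{sec:soh}. Section \ref{sec:conc} lists open problems. Two appendices contain the technical constructions.

\section{Setting of the problem}\label{sec:set}

\subsection{The kinetic model}

Let $1\le n\le d$. Velocities lie in $\R^d$, and positions lie in a flat torus $\T^n$ with arbitrary periods and normalized measure $dx$. We write $v\cdot\nabla_x=\sum_{i\le n}v_i\partial_{x_i}$. Thus $n<d$ describes $d$-dimensional flows which do not depend on the last coordinates, such as bands in the plane or columnar flows in space. For a probability density $f(x,v)$, we set
$$(\rho,\rho u,\rho e)=\int(1,v,|v|^2)f\,dv,\qquad m=\int\rho u\,dx .$$

The observation kernel $K$ is any even probability measure on $\T^n$. The Dirac mass gives the local model. For $\varphi=u$ or $e$, we define
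$$\bar\rho=K*\rho,\qquad\bar\varphi=\frac{K*(\rho\varphi)}{\bar\rho},\qquad\tilde\varphi=K*\bar\varphi .$$
The second convolution, which is borrowed from Shvydkoy \cite{Sh}, makes the average symmetric. For $p\ge1$,
\begin{equation}\label{eq:avg}
\int\rho\,\varphi\,\tilde\psi=\int\bar\rho\,\bar\varphi\,\bar\psi,\qquad
\int\rho|\tilde\varphi|^p\le\int\bar\rho|\bar\varphi|^p\le\int\rho|\varphi|^p .
\end{equation}
Given $\veps,\tau,a,T>0$, we consider
\begin{gather}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(\lambda vf)=\frac1\veps\nabla_v\cdot\big((v-\tilde u)f+T\nabla_vf\big),\label{eq:kin}\\
\lambda=\frac1\tau\Big(1-\frac{\tilde e+2T}{a^2}\Big).\notag
\end{gather}
When $K$ is the Dirac mass, the right-hand side is the collision operator of \cite{BD}. The propulsion force there is $\tau^{-1}(1-|v|^2/a^2)v$. We have replaced $|v|^2$ by $\tilde e+2T$, which leaves the mean force on a local Maxwellian of temperature $T$ unchanged. The formal limit $\veps\to0$ of the local model is therefore the Euler system of \cite{BD}:
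\begin{equation}\label{eq:euler}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+T\nabla\rho=\frac{a^2-(d+2)T-|u|^2}{\tau a^2}\,\rho u .
\end{aligned}
\end{equation}

\subsection{Equilibria}

Let $T_c=a^2/(d+2)$. We define constants $c$, $T_*$ and $\lambda_*$ as follows.
\begin{itemize}
\item If $T\le T_c$, then $c^2=(d+2)(T_c-T)$, $T_*=T$ and $\lambda_*=0$.
\item If $T>T_c$, then $c=0$, and $T_*$ is the positive root of $T_*(1-\veps\lambda_*)=T$, where $\lambda_*=\tau^{-1}(1-(dT_*+2T)/a^2)$. This root is unique, and $T_*<T$.
\end{itemize}
We put $\gamma=T/T_*=1-\veps\lambda_*\ge1$ and $e_*=c^2+dT_*$. In both cases,
$$\lambda-\lambda_*=\frac{e_*-\tilde e}{\tau a^2},\qquad c\,\lambda_*=0 .$$
Let $M_u$ be the Maxwellian with mean $u$ and temperature $T_*$. It is a steady state when $|u|=c$. For $c>0$, we call it a uniform flock.

\section{The H-theorem}\label{sec:H}

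\subsection{The functional}

The mechanism is visible on (\ref{eq:euler}). Let $T<T_c$, and consider a smooth solution which is independent of $x_d$ and has $u_d>0$. Then $(\partial_t+u\cdot\nabla)\ln u_d=(c^2-|u|^2)/(\tau a^2)$. Hence the convex function $\eta=\rho(T\ln\rho+|u|^2/2-c^2\ln u_d)$ satisfies
$$\partial_t\eta+\nabla\cdot\big((\eta+T\rho)u\big)=-\frac{\rho\,(|u|^2-c^2)^2}{\tau a^2}.$$

At the kinetic level, $u_d$ must be replaced by a quantity which is compatible with free transport. We write $v=(\hat v,v_d)$ and set
$$F(x,\hat v)=\int f\,dv_d,\qquad W(x,\hat v)=\frac1F\int v_df\,dv_d .$$
We then define
$$\mathcal E(f)=T_*\iint f\ln\frac f{M_0},\qquad
\cH(f)=\mathcal E(f)-c^2\iint F\ln\frac Wc-\frac{c^2}2,$$
with $\cH=\mathcal E$ if $c=0$. By Jensen's inequality, $\cH\ge\cH_0$, where
\begin{equation}\label{eq:H0}
\cH_0(f)=T_*\iint f\ln\frac f{M_m}+\frac{|m|^2}2-c^2\ln\frac{m_d}c-\frac{c^2}2\ \ge0 .
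\end{equation}
A bound on $\cH_0$ controls $|m|$ and the relative entropy, and therefore also $\iint|v|^2f$. With $Y=T_*\nabla_v\ln f+v-u$, the dissipation is $\cD=(\gamma\mathcal I+\mathcal A)/\veps+\mathcal P/(\tau a^2)$, where
$$\mathcal I=\iint f|Y|^2,\qquad
\mathcal A=\gamma\int\rho|u|^2-\int\bar\rho|\bar u|^2,\qquad
\mathcal P=\int\bar\rho(\bar e-e_*)^2 .$$
All three terms are nonnegative. We make the following assumption.

\medskip\noindent\textbf{(A)} The initial datum $f_I$ is a probability density with $\iint(|v|^4+|\ln f_I|)f_I<\infty$. If $T<T_c$, we also assume that $n<d$, that $W_I>0$ where $F_I>0$, and that $\iint F_I|\ln W_I|<\infty$.

\medskip
For a local Maxwellian, the last two conditions mean that $u_d>0$ and $\rho\ln u_d\in L^1$. No smallness is required, and vacuum is allowed.

\subsection{Monotonicity}

Suppose first that $K$ has a smooth positive density. We call $f$ a \emph{regular solution} if $\lambda$ and $\tilde u$ are continuous in $t$ and smooth in $x$, and $f(t)$ is the law of the process
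\begin{equation}\label{eq:sde}
dX_i=V_i\,dt\ \ (i\le n),\qquad
dV=\Big[\Big(\lambda-\frac1\veps\Big)V+\frac{\tilde u}\veps\Big]dt+\sqrt{\frac{2T}\veps}\,dB,
\end{equation}
in which $\lambda$ and $\tilde u$ are evaluated at $(t,X)$.

\begin{proposition}\label{prop:H}
Under (A), regular solutions satisfy
$$\cH(f(t))+\int_0^t\cD\,ds\le\cH(f_I).$$
\end{proposition}

\begin{proof}
Equation (\ref{eq:kin}) reads $\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot h$, with
\begin{equation}\label{eq:h}
h=\frac1\veps\big(\gamma fY+(\gamma u-\tilde u)f\big)-(\lambda-\lambda_*)vf .
\end{equation}
We multiply by $T_*\ln f+|v|^2/2$, whose $v$-gradient is $Y+u$. Using $\int fY\,dv=0$ and (\ref{eq:avg}), we find
$$\frac{d\mathcal E}{dt}=-\frac{\gamma\mathcal I+\mathcal A}\veps+\int(\lambda-\lambda_*)\rho\,(e-dT_*)=-\cD+c^2\int\rho\lambda .$$
For given coefficients, this is the classical entropy identity of a linear Fokker-Planck equation. Smoothing the datum and using lower semicontinuity justifies it as an integrated inequality. This proves the result when $c=0$.

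Now let $c>0$. Since $n<d$, the equations for $(X,\hat V)$ involve neither $V_d$ nor $B_d$. Let $\mathsf W_t$ be the conditional expectation of $V_d(t)$ given $X(0)$, $\hat V(0)$ and $\hat B$. It solves the ordinary differential equation
$$\dot{\mathsf W}=\Big(\lambda-\frac1\veps\Big)\mathsf W+\frac{\tilde u_d}\veps,\qquad \mathsf W_0=W_I(X(0),\hat V(0))>0 .$$
If $\tilde u_d\ge0$ on $[0,t]$, then $\mathsf W_t>0$ almost surely. Since $K>0$, this implies $\min_x\tilde u_d(t)>0$. By continuity, $\tilde u_d$ and $\mathsf W$ stay positive for all times. Therefore
$$\E\ln\mathsf W_t=\E\ln\mathsf W_0+\int_0^t\!\!\int\rho\lambda+\frac1\veps\int_0^t\Big(\E\frac{\tilde u_d(s,X_s)}{\mathsf W_s}-1\Big)ds .$$
Let $Z$ be the sum of $X_s$ and an independent variable of law $K$. Then $\bar u_d(s,Z)=\E[\mathsf W_s|Z]$, and Jensen's inequality gives
$$\E\frac{\tilde u_d(s,X_s)}{\mathsf W_s}=\E\frac{\bar u_d(s,Z)}{\mathsf W_s}
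=\E\Big[\E[\mathsf W_s|Z]\;\E[\mathsf W_s^{-1}|Z]\Big]\ge1 .$$
Finally, $W(t,X_t,\hat V_t)=\E[\mathsf W_t|X_t,\hat V_t]$. Hence
$$\iint F\ln W\,(t)\ge\E\ln\mathsf W_t\ge\iint F_I\ln W_I+\int_0^t\!\!\int\rho\lambda .$$
The term $c^2\int\rho\lambda$ thus cancels in $\cH$.
\end{proof}

This estimate does not depend on $K$, so it extends to all kernels.

\begin{definition}
An \emph{admissible solution} is a family of probability densities $f\in C([0,\infty);L^1)$, with $f(0)=f_I$, which solves (\ref{eq:kin}) in the sense of distributions and satisfies
\begin{equation}\label{eq:adm}
\cH_0(f(t))+\int_0^t\cD\,ds\le\cH(f_I)\qquad\text{for all }t\ge0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:ex}
(i) Fix $\veps,\tau,a,T$. A family of solutions of (\ref{eq:kin}) in $C([0,t_1];L^1)$, with arbitrary kernels and uniformly bounded mass and second moment, is relatively compact in $C([t_0,t_1];L^1)$ for each $t_0>0$.

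(ii) Under (A), an admissible solution exists for every $K$.
\end{lemma}

The proof is given in Appendix \ref{app:ex}.

\section{The phase transition}\label{sec:phase}

\subsection{Convergence to equilibrium}

\begin{theorem}\label{thm:main}
Let the torus, the kernel $K$ and the parameters $\veps,\tau,a,T>0$ be arbitrary. Assume (A), and let $f$ be any admissible solution.

(i) If $T\ge T_c$, then $f(t)\to M_0$ in $L^1$ as $t\to\infty$.

(ii) If $T<T_c$, then
$$\|f(t)-M_{m(t)}\|_{L^1}\to0,\qquad|m(t)|\to\sqrt{(d+2)(T_c-T)}=c .$$
Moreover, for all $t\ge0$,
\begin{equation}\label{eq:pol}
m_d(t)\ge c\,\exp\Big(-\frac12-\frac{\cH(f_I)}{c^2}\Big).
\end{equation}

(iii) If $K$ has a bounded density which is bounded below near the origin, then $m(t)$ has a limit. Thus $f(t)$ converges to a single equilibrium.
\end{theorem}

\begin{proof}
The bound (\ref{eq:pol}) follows from (\ref{eq:H0}) and (\ref{eq:adm}). These also show that the second moment is bounded and that $\int_0^\infty\cD<\infty$. By (\ref{eq:avg}),
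$$\int\rho|u-\tilde u|^2\le\int\rho|u|^2-\int\bar\rho|\bar u|^2,\qquad
\int\rho(\lambda-\lambda_*)^2\le C\mathcal P .$$
Hence the flux (\ref{eq:h}) satisfies $\|h\|_{L^1}\le C\sqrt{\cD}$.

\emph{Step 1: limit points are uniform.} Let $t_j\to\infty$ and $f_j(t)=f(t_j+t)$. By Lemma \ref{lem:ex}, a subsequence converges in $C_{\rm loc}(\R;L^1)$ to some $g$, and the moments of order $0$ and $1$ converge as well. Since $h_j\to0$ in $L^1_{\rm loc}(\R;L^1)$, $g$ solves the free transport equation. The logarithmic Sobolev and Pinsker inequalities give $\|f-\rho M_u\|_{L^1}^2\le C\mathcal I$. So $g(t)$ is a local Maxwellian of temperature $T_*$, and
$$\|\nabla_v\sqrt{g(t)}\|_{L^2}^2=\frac d{4T_*}\qquad\text{for a.e. }t\in\R .$$
By free transport, $(\partial_{v_i}-t\partial_{x_i})\sqrt{g(0)}$ is then bounded in $L^2$, uniformly in $t$, for $i\le n$. This forces $\nabla_xg(0)=0$. Hence $g=M_{u_\infty}$ for a constant vector $u_\infty$.

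\emph{Step 2: the speed.} All limits in this step are taken on the time interval $(0,1)$. Since $\mathcal P_j\to0$, we have $\bar\rho_j(\bar e_j-e_*)\to0$ in $L^1$. Consequently $\int\rho_je_j\,dx\to e_*$, and $\bar\rho_j\bar e_j$ is equi-integrable. Next,
$$\int\rho(e-|u|^2)\,dx-dT_*=\iint fY\cdot(v-u)=O(\sqrt{\mathcal I}),$$
so that $\int\rho_j|u_j|^2dx\to c^2$. Since $\mathcal A_j\to0$, also $\int\bar\rho_j|\bar u_j|^2dx\to c^2$. The last integrand converges in measure to $|u_\infty|^2$, and it is bounded by $\bar\rho_j\bar e_j$. Therefore $|u_\infty|=c$. As $m(t_j)\to u_\infty$ and the sequence $t_j$ was arbitrary, (i) and (ii) follow.

\emph{Step 3: the direction.} For (iii), we may assume $c>0$. Then
$$\mathcal A=\frac12\iint k(x,y)\rho(x)\rho(y)|u(x)-u(y)|^2dx\,dy,\qquad
k=\int\frac{K(z-x)K(z-y)}{\bar\rho(z)}\,dz .$$
As $\bar\rho\le\|K\|_\infty$, $k$ is bounded below near the diagonal. Partition the torus into finitely many small cubes. Since $\rho(t)\to1$ in $L^1$, the mass of each cube is bounded below for large $t$. The variance of $u$ on two adjacent cubes is then at most $C\mathcal A$, and chaining gives $\int\rho|u-m|^2\le C\mathcal A$. Alignment conserves momentum, so
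$$\dot m=\Big(\int\rho\lambda\Big)m+\int\rho\lambda(u-m).$$
The last term is at most $C\sqrt{\mathcal{PA}}\le C\cD$, which is integrable in time. Since $|m|$ is bounded below, $m/|m|$ converges.
\end{proof}

\subsection{Comments}

The lower bound (\ref{eq:pol}) involves only the entropy per agent. It is uniform in $\veps$, $\tau$, $K$ and the periods of the torus. Order therefore persists in arbitrarily large domains and along the hydrodynamic and fast relaxation limits.

Some condition on the datum is needed below $T_c$, because an isotropic Gaussian steady state always exists. Consider any solution which is even in $v_d$, for instance a band or an array of vortices moving in the first $n<d$ coordinates. Replace its datum by $f_I(x,\hat v,v_d-\beta)$ with $\beta>0$. Then $W_I\equiv\beta$, and Theorem \ref{thm:main} applies however small $\beta$ is. So every such pattern which stays away from the uniform flocks is nonlinearly unstable. This is in line with the physical argument of \cite{Gr}, where fronts are destroyed by transverse modes.

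\section{Self-organized hydrodynamics beyond shocks}\label{sec:soh}

\subsection{Setting of the problem}

The SOH model for a density $\rho$ and a unit vector $\omega$ is the case $\nu=0$ of
\begin{equation}\label{eq:soh}
\begin{aligned}
&\partial_t\rho+c_1\nabla\cdot(\rho\omega)=\nu\Delta\rho,\\
&\partial_t\omega+c_2(\omega\cdot\nabla)\omega+(\mathrm{Id}-\omega\otimes\omega)(\delta\nabla\ln\rho-\nu\Delta\omega)=0 .
\end{aligned}
\end{equation}
For $\nu>0$, this is a simple rotation-invariant model of the diffusive corrections computed in \cite{DY}. We assume
\begin{equation}\label{eq:coef}
0\le c_2<c_1,\qquad\delta>2c_1-c_2 .
\end{equation}
The coefficients obtained in \cite{BD} from the Navier-Stokes correction satisfy (\ref{eq:coef}) in an interval of temperatures below the critical one, where $c_1$ is small and $\delta$ is of order $1/c_1$.

We rescale time so that $c_1=1$, and write $b=c_2$. We consider planar waves, $x\in\T^1$, with $\omega=(u,w)$ and $w>0$. Let
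$$\ell=\ln\rho,\qquad u=\tanh z,\qquad w=1/\cosh z,\qquad\zeta=-\ln w .$$
Then (\ref{eq:soh}) becomes
\begin{equation}\label{eq:lz}
\ell_t+u\ell_x+w^2z_x=\nu(\ell_{xx}+\ell_x^2),\qquad
z_t+buz_x+\delta\ell_x=\nu(z_{xx}-uz_x^2).
\end{equation}
A pair $(\eta,q)(\ell,z)$ is an \emph{entropy pair} if $q_\ell=u\eta_\ell+\delta\eta_z$ and $q_z=w^2\eta_\ell+bu\eta_z$. In that case,
\begin{equation}\label{eq:prod}
\eta_t+q_x=\nu\eta_{xx}-\nu\big[(\eta_{\ell\ell}-\eta_\ell)\ell_x^2+2\eta_{\ell z}\ell_xz_x+(\eta_{zz}+u\eta_z)z_x^2\big].
\end{equation}
The logarithm of the transverse velocity again provides entropies:
$$\eta_\pm=-\ell+\frac{\zeta\mp z}\delta,\qquad
q_\pm=-u+\frac b\delta(z-u)\mp\Big(\frac b\delta\zeta+\ell\Big).$$
For these, the bracket in (\ref{eq:prod}) equals $\ell_x^2+(1\mp u)z_x^2/\delta\ge0$.

\begin{definition}\label{def:sol}
An \emph{entropy solution} is a pair $(\rho,\omega)$ with $\rho,\ell,z\in L^\infty(0,\infty;L^1)$ such that
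$$\rho_t+(\rho u)_x=0,\qquad\partial_t\eta_++\partial_xq_+\le0,\qquad\partial_t\eta_-+\partial_xq_-\le0$$
in the sense of distributions, the initial data being included in the weak formulation.
\end{definition}

The two inequalities encode the equation for $\omega$. Indeed, where $(\ell,z)$ is Lipschitz, their left-hand sides equal $\delta^{-1}(u\mp1)(z_t+buz_x+\delta\ell_x)$. The factors $u\mp1$ have opposite signs, so the SOH model holds there.

\subsection{Global existence and ordering}

\begin{theorem}\label{thm:soh}
Assume (\ref{eq:coef}), and let $\rho_I$, $1/\rho_I$ and $1/w_I$ be positive and bounded. For $\nu>0$, let $(\rho^\nu,\omega^\nu)$ solve (\ref{eq:soh}) with $(\ell_I,z_I)$ mollified at scale $\nu$.

(i) As $\nu\to0$, a subsequence converges almost everywhere and in $L^1_{\rm loc}([0,\infty)\times\T^1)$ to a global entropy solution $(\rho,\omega)$.

(ii) There is a unit vector $\omega_\infty$, with $w_\infty>0$, such that $(\rho,\omega)(t)\to(\int\rho_I,\omega_\infty)$ in $L^1(\T^1)$ as $t\to\infty$, outside a null set of times.
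\end{theorem}

We begin with the uniform estimates.

\begin{lemma}\label{lem:est}
The solutions $(\rho^\nu,\omega^\nu)$ are smooth and global. There are $\beta,C>0$, independent of $\nu$, such that
$$\sup_{t\ge0}\int\big(\rho^{1+\beta}+e^{\beta|\ell|}+e^{\beta|z|}\big)dx+\nu\int_0^\infty\!\!\int(\ell_x^2+z_x^2)\,dx\,dt\le C .$$
\end{lemma}

\begin{proof}
The density solves a linear parabolic equation with drift bounded by $1$. On bounded time intervals it is thus bounded above and below \cite{Ar}, and $\rho_x\in L^p$ for all $p<\infty$. The angle of $\omega$ solves $\theta_t-\nu\theta_{xx}=-bu\theta_x+\delta w\ell_x$. Linear parabolic estimates then give global smoothness, and the maximum principle gives $w>0$.

We have $\zeta\mp z\ge-\ln2$ and $\int\ell\le\ln\int\rho_I$. So $\int\eta_\pm$ is bounded below, and (\ref{eq:prod}) for $\eta_++\eta_-$ gives the bound on the gradients.

Next, $\rho^k\phi(z)$ is an entropy when
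\begin{equation}\label{eq:phi}
\delta\phi''+k(1-b)u\phi'=k(k-1)w^2\phi .
\end{equation}
Take $k\notin[0,1]$ and the even solution with $\phi(0)=1$. Set $\kappa=k(k-1)/\delta>0$, $\sigma=(1-b)/\delta$ and $p=\phi'/\phi$. Then
$$p'=\kappa w^2-k\sigma up-p^2,\qquad p(0)=0,$$
and $p>0$ for $z>0$. The bracket in (\ref{eq:prod}) equals
$$\rho^k\phi\big[k(k-1)\ell_x^2+2kp\,\ell_xz_x+\big(\kappa w^2+(1-k\sigma)up\big)z_x^2\big].$$
It is nonnegative provided that, for $z>0$,
\begin{equation}\label{eq:cvx}
k^2p\le k(k-1)(1-k\sigma)u .
\end{equation}
If $k>1$, then $p'\le\kappa w^2$, so $p\le\kappa u$. Thus (\ref{eq:cvx}) holds when $k^2/\delta+k\sigma\le1$, which is true for $k$ close to $1$ by (\ref{eq:coef}). This bounds $\int\rho^k$.

If $k<0$, then $|k|\sigma u$ and $(\kappa+|k|\sigma)u$ are a subsolution and a supersolution of the equation for $p$ on $z>0$. The upper bound gives (\ref{eq:cvx}) for small $|k|$. The lower bound gives $\phi\ge e^{|k|\sigma\zeta}$, so $\int\rho^ke^{|k|\sigma\zeta}$ is bounded. H\"older's inequality concludes the proof.
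\end{proof}

\subsection{Strong compactness}

The characteristic speeds of (\ref{eq:lz}) are
$$\lambda_\pm=\frac{(1+b)u\pm\Delta}2,\qquad\Delta=\sqrt{(1-b)^2u^2+4\delta w^2}\ \ge1-b .$$
They satisfy $\lambda_-(z)=-\lambda_+(-z)$. The corresponding Riemann invariants are
$$R=\ell+r(z),\qquad S=\ell+r(-z),\qquad r(z)=\int_0^z\frac{\lambda_+-u}\delta\,dz' .$$
The function $r$ is increasing and bounded above, and $r(-\infty)=-\infty$. Also $(R-S)'=\Delta/\delta$. We define
$$N(z)=\Delta^{-1/2}\exp\Big(-\frac{1+b}2\int_0^u\frac{du'}{\Delta(u')}\Big),\qquad
A(z)=\frac{\lambda_+'N^2}\Delta,$$
so that $N'=-\lambda_+'N/\Delta$. Since $4\delta>(1-b)^2$ and $u/\Delta$ is increasing, the quantity
$$\frac{\lambda_+'}{w^2}=\frac{1+b}2-\frac{4\delta-(1-b)^2}2\,\frac u\Delta$$
is strictly decreasing in $z$. It is positive for $z\le0$ and vanishes at most once. Furthermore, $\lambda_+'(z)+\lambda_+'(-z)>0$, and $N(z)\le N(-z)$ for $z\ge0$. Hence
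\begin{equation}\label{eq:sign}
A(-z)>0,\qquad A(z)+A(-z)>0\qquad\text{for }z\ge0 .
\end{equation}
The second inequality will replace genuine nonlinearity. In what follows, $\av\cdot$ denotes integration against a probability measure $\pi$ on the $(\ell,z)$ plane.

\begin{lemma}\label{lem:ent}
There are two linear maps $g\mapsto(\eta^\uparrow,q^\uparrow)[g]$ and $g\mapsto(\eta^\downarrow,q^\downarrow)[g]$, from $C_c^\infty(\R)$ to entropy pairs with bounded derivatives of order $0$, $1$ and $2$. They are continuous for the topologies of $C_c^\infty$ and $L^\infty$, and have the following properties.

(i) The first pair vanishes where $R\le\inf\operatorname{supp}g$. The second vanishes where $R\ge\sup\operatorname{supp}g$.

(ii) Both pairs differ from $N(z)g(R)(1,\lambda_+)$ by at most $C\|g\|_{L^2}$.

(iii) Let $g$ be real, and let $(\eta_1,q_1)$ and $(\eta_2,q_2)$ be the $\downarrow$ pairs of $g(s)e^{iks}$ and $g(s)e^{-iks}$. Then $ik(\eta_1q_2-\eta_2q_1)\to2\delta\,g(R)^2A(z)$ uniformly as $k\to\infty$.

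(iv) If $\av\rho<\infty$ and $\pi\{R>\alpha\}>0$, then $\av{\eta^\uparrow[g]}>0$ for some $g\in C_c^\infty(\alpha,\infty)$.
\end{lemma}

This lemma is proved in Appendix \ref{app:ent}. The reflection $(z,q)\to(-z,-q)$ gives two more families, in which $R$, $\lambda_+$, $N(z)$ and $A(z)$ become $S$, $\lambda_-$, $N(-z)$ and $A(-z)$. Let $\mathcal S$ be the union of the four families. The next argument follows the method of DiPerna \cite{Di} and Serre \cite{Se}. The idea of combining the two characteristic fields comes from the theory of elasticity with an inflection point \cite{She}.

\begin{proposition}\label{prop:red}
Suppose that $\av\rho<\infty$ and that, for any two pairs in $\mathcal S$,
\begin{equation}\label{eq:tartar}
\av{\eta_1q_2-\eta_2q_1}=\av{\eta_1}\av{q_2}-\av{\eta_2}\av{q_1}.
\end{equation}
Then $\pi$ is a Dirac mass.
\end{proposition}

\begin{proof}
Let $R^+,S^+\in(-\infty,\infty]$ be the essential suprema of $R$ and $S$. Fix $\alpha<R^+$, and take the pair $(\eta^\uparrow,q^\uparrow)$ given by Lemma \ref{lem:ent} (iv). Let $(\eta,q)$ be the $\downarrow$ pair of a function supported in $(-\infty,\alpha)$. The two pairs have disjoint supports, so (\ref{eq:tartar}) gives
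$$\av q=\frac{\av{q^\uparrow}}{\av{\eta^\uparrow}}\av\eta .$$
The right-hand side of (\ref{eq:tartar}) therefore vanishes for any two such $\downarrow$ pairs. By Lemma \ref{lem:ent} (iii), $\av{g(R)^2A(z)}=0$ for all $g\in C_c^\infty(-\infty,R^+)$. The same holds for the reflected family. As $A$ is bounded, we deduce
\begin{equation}\label{eq:two}
\av{\mathbf 1_{R<s}A(z)}=0\ \ (s\le R^+),\qquad
\av{\mathbf 1_{S<s}A(-z)}=0\ \ (s\le S^+).
\end{equation}

By symmetry, we may assume $R^+\le S^+$. Since $R-S$ has the sign of $z$, (\ref{eq:sign}) shows that
$$\mathbf 1_{R<R^+}A(z)+\mathbf 1_{S<R^+}A(-z)$$
is positive where $\min(R,S)<R^+$, and zero elsewhere. Its integral vanishes by (\ref{eq:two}). Hence $R^+$ is finite, and $\pi$ is carried by the curve $R=R^+$.

On this curve, $z$ is a function of $S$. The second identity in (\ref{eq:two}) then gives $A(-z)=0$ almost everywhere on $\{S<S^+\}$. So $\pi$ has at most two atoms. If it has two, they have coordinates $z_1\ne z_2$ with $\lambda_-'(z_1)=0$.

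For a measure with two atoms, (\ref{eq:tartar}) says that the jumps of all pairs $(\eta,q)$ between the atoms are parallel vectors. We use the reflected pairs, with $g$ of height $1$ and with support shrinking to the value of $S$ at either atom. By Lemma \ref{lem:ent} (ii), the vectors $(1,\lambda_-(z_1))$ and $(1,\lambda_-(z_2))$ are parallel. This is impossible, because $z_1$ is a strict global extremum of $\lambda_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soh}]
(i) By Lemma \ref{lem:est}, a subsequence of $(\ell^\nu,z^\nu)$ generates a Young measure made of probability measures with $\av\rho<\infty$. For a pair in $\mathcal S$, (\ref{eq:prod}) writes $\eta_t+q_x$ as the sum of a term tending to zero in $H^{-1}$ and a term bounded in $L^1$. Since $\eta$ and $q$ are bounded, Murat's lemma shows that $\eta_t+q_x$ is compact in $H^{-1}_{\rm loc}$. The div-curl lemma gives (\ref{eq:tartar}) for almost every $(t,x)$; see \cite{Ta} for both lemmas. This holds first for a countable dense set of functions $g$, and then for all $g$ by continuity.

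By Proposition \ref{prop:red}, the sequence converges in measure. Lemma \ref{lem:est} makes $\rho$, $\eta_\pm$ and $q_\pm$ equi-integrable. We can thus pass to the limit in the mass equation, and in (\ref{eq:prod}) for $\eta_\pm$.

(ii) We use the scaling argument of Chen and Frid \cite{CF}. The limit $U=(\ell,z)$ keeps the integral bounds of Lemma \ref{lem:est}. For each pair in $\mathcal S$, $\eta_t+q_x$ is a finite measure on $(0,\infty)\times\T^1$. The functions $U^j(t,x)=U(jt,jx)$, $j\in\mathbb N$, have the same properties with the same constants. As in (i), a subsequence converges strongly on $(0,1)\times\T^1$. The period of $U^j$ tends to zero, so the limit does not depend on $x$, and its density is $\rho_\infty=\int\rho_I$.

The functions $t\mapsto\int\eta_\pm(U(t))\,dx$ are nonincreasing and bounded below, so they converge. Their limits are the values of $\eta_\pm$ at the limit of $U^j$. That limit is therefore a constant state $(\rho_\infty,\omega_\infty)$. It follows that the integral of
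$$\frac\rho{\rho_\infty}+\frac{1+u_\infty}2\,\eta_++\frac{1-u_\infty}2\,\eta_-
=\frac\rho{\rho_\infty}-\ln\rho+\frac{\ln\cosh z-u_\infty z}\delta$$
converges, as $t\to\infty$, to the value of this function at $(\rho_\infty,z_\infty)$. The function is strictly convex and coercive in $(\rho,z)$, and this point is its minimum. The convergence in $L^1$ follows.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conc}

One invariant direction is enough to give self-propelled agents an entropy. In the kinetic model (\ref{eq:kin}), this makes the transition at $T_c=a^2/(d+2)$ a statement about solutions of arbitrary size. In the SOH model, it allows planar waves to be continued through shocks until they form a uniform flock.

Several questions remain open. The proof of Proposition \ref{prop:H} uses the linearity of the force in $v$, and does not cover the cubic force of \cite{BD}. We do not know what happens when the transverse velocity changes sign, or when there is no invariant direction. For purely local interactions, we have not shown that the heading of the flock converges. Finally, the shocks of a non-conservative system may depend on the regularization. It remains to identify those selected by the kinetic model, or by the limit $\tau\to0$ in (\ref{eq:euler}).

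\appendix
\section{Appendix: proof of Lemma \ref{lem:ex}}\label{app:ex}

(i) We use the smoothing of the Kolmogorov semigroup, as in \cite{BoDo}. Let $\mathsf P_s$ be generated by $-v\cdot\nabla_x+(T/\veps)\Delta_v$. Its explicit Gaussian kernel shows that it absorbs derivatives of any order in $L^1$, and that $\|\mathsf P_s\nabla_v\cdot h\|_{L^1}\le Cs^{-1/2}\|h\|_{L^1}$.

By (\ref{eq:avg}), $\int\rho(|\tilde u|+|\lambda|)$ is bounded in terms of the mass and the second moment. For $\chi\in C_c^\infty(\R^d)$, the function $g=\chi(v)f$ thus solves
$$\partial_tg+v\cdot\nabla_xg-\frac T\veps\Delta_vg=\nabla_v\cdot h_1+h_2,$$
with $h_1,h_2$ bounded in $L^\infty_tL^1_{x,v}$. Duhamel's formula gives
\begin{equation}\label{eq:duh}
\|g(t)-\mathsf P_sg(t-s)\|_{L^1}\le C_\chi\sqrt s,\qquad0<s\le\min(t,1).
\end{equation}
For fixed $s$, the maps $t\mapsto\mathsf P_sg(t-s)$ are uniformly Lipschitz in $L^1$. Their values are bounded in $W^{1,1}$ and have bounded second moment, so they lie in a compact subset of $L^1$. Ascoli's theorem and the tightness of $f$ in $v$ prove (i).

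(ii) Let $K$ first be smooth and positive. Given bounded coefficients $(\lambda,\tilde u)$ which are Lipschitz in $x$, we solve (\ref{eq:sde}) and compute new coefficients from the law of the solution. Since $\bar\rho\ge\min K$, the new coefficients and their $x$-derivatives are bounded in terms of $\E|V|^2$. They are Lipschitz in time, because $\E|V|^4$ is finite. Schauder's theorem gives a regular solution on a time interval which depends only on $K$, the parameters and $\E|V(0)|^4$.

For this solution, $\lambda\le1/\tau$, and $\E|\tilde u(X)|^4\le\E|V|^4$ by (\ref{eq:avg}). Hence
$$\frac d{dt}\E|V|^4\le C\big(1+\E|V|^4\big),$$
with $C$ independent of $K$. The solution is therefore global, and it is admissible by Proposition \ref{prop:H}.

For a general $K$, let $K_j$ be its convolution with the heat kernel at time $1/j$, and let $f_j$ be a corresponding regular solution. By (i), by (\ref{eq:duh}) with $s=t$, and by the bound on the fourth moment, a subsequence converges in $C_{\rm loc}([0,\infty);L^1((1+|v|^2)\,dx\,dv))$.

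For a test function $\varphi$, let $\mu_j=\int f_j\nabla_v\varphi\,dv$, so that $|\mu_j|\le C\rho_j$. The alignment term is $\int\bar u_j\cdot(K_j*\mu_j)\,dx$. Its integrand is dominated by $CK_j*\int|v|f_j\,dv$, which converges in $L^1$. The integrand converges in measure where $\bar\rho>0$, and the dominating function tends to zero where $\bar\rho=0$. So this term passes to the limit. The propulsion term is treated in the same way, with $|v|^2$ in place of $|v|$.

Finally, $m$ converges, and so does the time integral of $\mathcal A$. The entropy and $\mathcal P$ are lower semicontinuous. The same is true of
$$\mathcal I=T_*^2\iint\frac{|\nabla_vf|^2}f-2dT_*+\int\rho(e-|u|^2).$$
Thus (\ref{eq:adm}) holds in the limit.\hfill$\square$

\section{Appendix: proof of Lemma \ref{lem:ent}}\label{app:ent}

\noindent\textbf{Exponential entropies.} In Riemann coordinates, the entropy equations are $q_R=\lambda_+\eta_R$ and $q_S=\lambda_-\eta_S$. We look for
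$$q-\lambda_-\eta=e^{kR}\psi(z),\qquad q-\lambda_+\eta=e^{kR}\chi(z),\qquad\eta=e^{kR}y(z),$$
so that $y=(\psi-\chi)/\Delta$. The equations become
\begin{equation}\label{eq:ode}
\psi'=-\lambda_-'y,\qquad\chi'+\frac{k\Delta}\delta\chi=-\lambda_+'y .
\end{equation}
For the family $\uparrow$, we take $\operatorname{Re}k\ge0$ and integrate (\ref{eq:ode}) from $z=-\infty$. For the family $\downarrow$, we take $\operatorname{Re}k\le0$ and integrate from $z=+\infty$. In both cases we impose $(\psi,\chi)=(\Delta N,0)$ at the starting point.

The functions $\lambda_\pm'$ and their derivatives are $O(w^2)$, hence integrable, and the integrating factor of the second equation has modulus at most $1$. We thus obtain Volterra equations whose solutions $(\psi_k,\chi_k)$ are bounded uniformly in $(k,z)$. They are holomorphic in the open half-plane and continuous up to its boundary. By (\ref{eq:ode}), their $z$-derivatives grow at most polynomially in $k$.

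For large $|k|$, consider the approximate solution $(\Delta N+\psi^1/k,\ \chi^1/k+\chi^2/k^2)$, where
$$\chi^1=-\frac{\delta\lambda_+'N}\Delta,\qquad
(\psi^1)'=-\lambda_-'\frac{\psi^1-\chi^1}\Delta,\qquad
\chi^2=-\frac\delta\Delta\Big((\chi^1)'+\lambda_+'\frac{\psi^1-\chi^1}\Delta\Big),$$
and $\psi^1$ vanishes at the starting point. Its residual in (\ref{eq:ode}) is $O(w^2|k|^{-2})$. Hence, uniformly in $z$,
\begin{equation}\label{eq:asy}
\psi_k=\Delta N+O(|k|^{-1}),\qquad\chi_k=\chi^1/k+O(|k|^{-2}).
\end{equation}

\medskip\noindent\textbf{Proof of (i)--(iii).} We define
$$\eta[g]=\frac1{2\pi}\int\hat g(\xi)e^{i\xi R}y_{i\xi}(z)\,d\xi,$$
and similarly $q[g]$. These pairs have bounded derivatives and depend continuously on $g$. By (\ref{eq:asy}), $y_k-N$ is bounded in the Hardy space $H^2$ of the half-plane, uniformly in $z$. The Paley-Wiener theorem gives
\begin{equation}\label{eq:ker}
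\eta^\uparrow[g]=N(z)g(R)+\int_0^\infty g(R-s)\Gamma(z,s)\,ds,\qquad
y_k=N+\int_0^\infty e^{-ks}\Gamma\,ds,
\end{equation}
with $\sup_z\|\Gamma(z,\cdot)\|_{L^2}<\infty$. The flux has the same form, with $\lambda_+N$ in place of $N$. The $\downarrow$ pairs have the same form with $g(R+s)$. This proves (i) and (ii).

For (iii), we use the identity
$$\Delta\,(\eta_1q_2-\eta_2q_1)=(q_1-\lambda_-\eta_1)(q_2-\lambda_+\eta_2)-(q_2-\lambda_-\eta_2)(q_1-\lambda_+\eta_1).$$
By (\ref{eq:asy}), the right-hand side equals $-2\Delta N\chi^1g(R)^2/(ik)+O(k^{-2})$, which gives the claim.

\medskip\noindent\textbf{Proof of (iv).} We first show that the family $\uparrow$ satisfies
\begin{equation}\label{eq:pos}
y_k(z)\ge y_0>0\qquad\text{for all real }k\ge1\text{ and all }z .
\end{equation}
The function $\phi=e^{kr(z)}y_k$ solves (\ref{eq:phi}). It is positive near $-\infty$ and tends to zero there, so $\phi'>0$ at points arbitrarily far to the left. As $k(k-1)\ge0$, (\ref{eq:phi}) preserves the positivity of $\phi$ and $\phi'$. Thus $\phi$ is positive and increasing. Since $r$ is bounded above, $y_k$ has a positive limit at $+\infty$. By the Volterra equations and (\ref{eq:asy}), $y_k(z)$ extends continuously to $[1,\infty]\times[-\infty,\infty]$, with value $N$ at $k=\infty$ or $z=-\infty$. It is positive on this compact set, which proves (\ref{eq:pos}).

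By translation in $\ell$, we may take $\alpha=0$. For a large integer $j$, let
$$G(s)=e^s\big(1-e^{-s/j}\big)_+^j,\qquad k(s)=(\ln G)'(s)=\big(1-e^{-s/j}\big)^{-1}\quad(s>0).$$
Then $k\ge1$, $k$ is decreasing, $1/k(0^+)=0$ and $(1/k)'\le1/j$. Fix $R>0$ and write $k=k(R)$. For all $s\ge0$, we have $0\le G(R-s)/G(R)\le e^{-ks}$. If $ks\le L<j$, we also have
$$G(R-s)/G(R)\ge e^{-ks/(1-L/j)} .$$
Letting $j\to\infty$ and then $L\to\infty$, we see that $G(R-\cdot)/G(R)-e^{-k\,\cdot}$ tends to zero in $L^2(0,\infty)$, uniformly in $R>0$. Define $\eta^\uparrow[G]$ by (\ref{eq:ker}). For $j$ large, (\ref{eq:pos}) gives $\eta^\uparrow[G]\ge y_0G(R)/2$ everywhere. Hence $\av{\eta^\uparrow[G]}>0$.

Finally, choose $g_i\in C_c^\infty(0,\infty)$ with $0\le g_i\le G$ and $g_i\to G$ pointwise. By (\ref{eq:ker}), $|\eta^\uparrow[g_i]|\le Ce^R\le C\rho$. Dominated convergence shows that $\av{\eta^\uparrow[g_i]}>0$ for large $i$.\hfill$\square$

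\end{document}
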